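# Conditional limit laws and multivariate domains of attraction: model consistency without joint convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Resnick stated that two conditional extreme value models, one for each component, place a bivariate distribution in a multivariate domain of attraction. Drees and Janßen showed that some restriction is needed. We prove that, under a boundary condition on each component, the joint convergence defining these models can be dropped altogether. Besides the marginal domains of attraction, it suffices that the two univariate conditional laws converge in type, with arbitrary normalizing functions. There is exactly one exception: both margins are in the Gumbel domain and both conditional limits are reflected unit Fréchet laws. This exception occurs on Laplace margins. We show that neither part of the boundary condition can be removed, and extend the result to any dimension.

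## 1. Introduction

A random vector lies in a multivariate domain of attraction (DOA) when its margins lie in univariate DOAs and its rescaled joint tail converges. The approach of Heffernan and Tawn [8] describes instead the law of one component when another is extreme. Heffernan and Resnick [7] formalized this as the *conditional extreme value* (CEV) model, which requires a vague limit for the joint distribution of the normalized pair. Either component can be the conditioning variable, so one may ask whether the two conditional descriptions together imply the classical one.

Das and Resnick [3, Theorem 2.1] stated that they do. Drees and Janßen [5, Example 4.4] later found a counterexample. The positive results that we know of in the literature assume joint convergence, with conditional normalizations tied to the marginal ones.

We assume neither. A CEV model relates the conditional laws at different thresholds to one another, and this forces the scaling function to be regularly varying. We assume only that the conditional law has a limiting *shape*, so its location and scale may vary irregularly with the threshold. The two shapes constrain each other enough to force convergence of the joint tail, except in one case, which we identify.

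Section 2 states the results. Section 3 reduces them to properties of a functional equation satisfied by subsequential limits of the joint tail. Section 4 gives examples showing sharpness, and Section 5 contains the remaining proofs.

### 1.1. Notation

We write $\bar F=1-F$, $f^{\leftarrow}$ for a generalized inverse, and $\Rightarrow$ for weak convergence. The DOA of the extreme value law with index $\lambda$ is $D(G_\lambda)$. For a random variable $X$, let $U_X=(1/\bar F_X)^{\leftarrow}$, with $U_X=-\infty$ on $(0,1]$. For $u>0$, put

$$
g_\lambda(u)=\begin{cases}u^{-\lambda},&\lambda>0,\\ -\log u,&\lambda=0,\\ -u^{-\lambda},&\lambda<0.\end{cases}
$$

We use the following standard facts [2, 4]. We have $F_X\in D(G_\lambda)$ if and only if there are $a_X(t)>0$ and $b_X(t)$ such that, as $t\to\infty$,

$$
t\,\mathbf P\big(X>a_X(t)g_\lambda(u)+b_X(t)\big)\to u,\qquad u>0 .
$$

In that case $t\,\mathbf P(X>U_X(t))\to1$ and $(U_X(t/u)-b_X(t))/a_X(t)\to g_\lambda(u)$. For $\lambda>0$ we take $b_X=0$.

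If $F\in D(G_\lambda)$ has right endpoint $x^*$, then:

- for $\lambda>0$, $x^*=\infty$;
- for $\lambda<0$, $x^*<\infty$ and $\bar F(x^*-z)$ is regularly varying as $z\downarrow0$, with index $1/|\lambda|$;
- for $\lambda=0$ and $x^*=\infty$, $\bar F(cz)/\bar F(z)\to0$ as $z\to\infty$, for every $c>1$;
- for $\lambda=0$ and $x^*<\infty$, $\bar F(x^*-z)=o(z^N)$ as $z\downarrow0$, for every $N$.

A vector $(X_1,\dots,X_d)$ with margins in univariate DOAs is in a multivariate DOA if and only if $t\,\mathbf P(X_j>U_{X_j}(t/u_j),\ j\in I)$ converges for all non-empty $I$ and all $u_j>0$. For a pair $(X,Y)$, this means pointwise convergence of

$$
R_t(u,v)=t\,\mathbf P\big(X>U_X(t/u),\ Y>U_Y(t/v)\big),\qquad u,v>0 .
$$

Asymptotic independence is the case $R_t\to0$.

### 1.2. Model setup and basic assumptions

**Definition 1.1.** The pair $(X,Y)$ has *conditional limit laws* $(H,K)$, with indices $(\lambda,\gamma)$, if $F_X\in D(G_\lambda)$, $F_Y\in D(G_\gamma)$, and there are functions $\alpha_X,\alpha_Y>0$ and $\beta_X,\beta_Y$ such that

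$$
\mathbf P\Big(\frac{X-\beta_X(t)}{\alpha_X(t)}\in\cdot\ \Big|\ Y>U_Y(t)\Big)\Rightarrow H,\qquad
\mathbf P\Big(\frac{Y-\beta_Y(t)}{\alpha_Y(t)}\in\cdot\ \Big|\ X>U_X(t)\Big)\Rightarrow K, \tag{1.1}
$$

where $H$ and $K$ are non-degenerate probability laws on $\mathbb R$.

Our boundary condition on $X$ is the following.

**(B$_X$)** If $\lambda\le0$, then $H$ has no atom at its right endpoint. If $\lambda>0$, then $\mathbf P(X<-x)=o(\mathbf P(X>x))$ as $x\to\infty$.

Condition (B$_Y$) is the same with $(Y,\gamma,K)$ in place of $(X,\lambda,H)$.

The *reflected unit Fréchet law* $H_*$ is the law of $-1/\xi$, with $\xi$ standard exponential. Thus $\bar H_*(z)=e^{1/z}$ for $z<0$ and $\bar H_*(z)=0$ for $z\ge0$.

### 1.3. Comparison with earlier consistency results

The CEV model with conditioning variable $Y$ requires vague convergence of

$$
t\,\mathbf P\Big[\Big(\frac{X-\beta_X(t)}{\alpha_X(t)},\frac{Y-b_Y(t)}{a_Y(t)}\Big)\in\cdot\Big] \tag{1.2}
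$$

to a limit that is non-degenerate in the first coordinate. As in condition (ii\*) of [5], we exclude mass at $\pm\infty$ in that coordinate. Then (1.2) implies the first limit in (1.1), and also regular variation of $\alpha_X$ [7, Proposition 1]. Example 1 below shows that (1.1) does not imply (1.2).

For non-negative heavy-tailed vectors with a common scaling, consistency of the joint models appears in [3, Section 2]. Hitz and Evans [9] and Segers [11] treat this setting in any dimension. Rohrbeck and Tawn [10] revisit the examples of [5] on Laplace margins and ask how conditional limits on those margins relate to multivariate DOAs. Our theorem applies to Laplace margins, although not to the limits with mass at $-\infty$ that they also allow.

## 2. A consistency result for conditional limit laws

Call $(\lambda,\gamma,H,K)$ *exceptional* if $\lambda=\gamma=0$ and both $H$ and $K$ are of the type of $H_*$.

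**Theorem 2.1.** *Suppose that $(X,Y)$ has conditional limit laws $(H,K)$ with indices $(\lambda,\gamma)\in\mathbb R^2$, and that (B$_X$) and (B$_Y$) hold. If $(\lambda,\gamma,H,K)$ is not exceptional, then $(X,Y)$ is in the DOA of a bivariate extreme value distribution. More precisely, one of the following holds.*

1. *$X$ and $Y$ are asymptotically independent.*
2. *The limits*
$$
A=\lim\frac{a_X}{\alpha_X},\quad B=\lim\frac{b_X-\beta_X}{\alpha_X},\quad C=\lim\frac{a_Y}{\alpha_Y},\quad D=\lim\frac{b_Y-\beta_Y}{\alpha_Y}
$$
*exist and are finite, with $A,C>0$. Both CEV models hold, and*
$$
R_t(u,v)\to v\,\bar H\big(Ag_\lambda(u/v)+B\big)=u\,\bar K\big(Cg_\gamma(v/u)+D\big). \tag{2.1}
$$

*Conversely, there is a pair with standard Laplace margins and conditional limit laws $(H_*,H_*)$ that is in no bivariate DOA.*

The proof is in Section 5, and the converse is Example 1.

**Remark 2.1.**

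1. If $\lambda,\gamma>0$ and $X,Y$ are bounded below, the boundary conditions are automatic and there is no exception. Thus on Pareto or Fréchet margins, (1.1) alone implies bivariate regular variation.
2. Neither part of the boundary condition can be dropped. The left-tail condition cannot be relaxed to $\limsup \mathbf P(X<-x)/\mathbf P(X>x)\le\varepsilon$ for any $\varepsilon>0$ (Example 2). An endpoint atom in just one limit law can also destroy the conclusion (Example 3). We do not classify the pairs that violate these conditions.
3. If $\alpha_X$ or $\alpha_Y$ is regularly varying, as happens when one of the two CEV models holds, then the exceptional case gives asymptotic independence. This is shown in Section 5.4.

**Corollary 2.2.** *Let $X_1,\dots,X_d$ have distributions in univariate DOAs. Suppose that, for each $i$, the conditional law of*

$$
\big((X_j-\beta_{ji}(t))/\alpha_{ji}(t)\big)_{j\ne i}\quad\text{given } X_i>U_{X_i}(t)
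$$

*converges weakly to a law on $\mathbb R^{d-1}$ with non-degenerate margins. If every pair $(X_i,X_j)$ satisfies the boundary conditions and is not exceptional, then $(X_1,\dots,X_d)$ is in a multivariate DOA.*

*Proof.* Fix a set $I$, an index $i\in I$ and numbers $u_j>0$. If some $X_j$ with $j\in I\setminus\{i\}$ is asymptotically independent of $X_i$, then $t\,\mathbf P(X_j>U_{X_j}(t/u_j),\ j\in I)\to0$. Otherwise, with $s=t/u_i$, this quantity equals

$$
(u_i+o(1))\,\mathbf P\big(X_j>U_{X_j}(su_i/u_j),\ j\in I\setminus\{i\}\ \big|\ X_i>U_{X_i}(s)\big).
$$

By Theorem 2.1, each normalized threshold $(U_{X_j}(su_i/u_j)-\beta_{ji}(s))/\alpha_{ji}(s)$ converges. By Lemma 3.3(b) below, its limit is not an atom of the corresponding marginal limit law. Hence the conditional probability converges. ∎

## 3. Conditional limit laws and limits of the joint tail

Throughout this section and Section 5, we assume Definition 1.1, (B$_X$) and (B$_Y$). Let $\Omega$ be the set of pointwise limits of $R_{t_n}$ along sequences $t_n\to\infty$. For $s>0$, put

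$$
R^s(u,v)=R(su,sv)/s ,
$$

and call $R$ *homogeneous* if $R^s=R$ for all $s$. We metrize convergence at the rational points $w_1,w_2,\dots$ of $(0,\infty)^2$ by $d(R,R')=\sum_j2^{-j}\min(1,|R(w_j)-R'(w_j)|)$.

**Lemma 3.1.** *Every sequence $t_n\to\infty$ has a subsequence along which $R_{t_n}$ converges locally uniformly. The set $\Omega$ is compact. Its elements are non-decreasing and 1-Lipschitz in each variable, and satisfy $0\le R(u,v)\le\min(u,v)$. If $R_{t_n}\to R$ and $s_n\to s\in(0,\infty)$, then $R_{t_n/s_n}\to R^s\in\Omega$.*

*Proof.* For $u<u'$ we have $0\le R_t(u',v)-R_t(u,v)\le u'-u+o(1)$ and $R_t(u,v)\le u+o(1)$, and likewise in $v$. A diagonal argument gives convergence at rational points to a function with the stated properties. Monotonicity makes the convergence locally uniform. The set of subsequential limits is closed, hence compact by equicontinuity. Finally, $R_{t/s}=(R_t)^s$. ∎

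It therefore suffices to show that $\Omega$ is a single point. The next lemma is a version of the Butler–McGehee lemma for limit sets of dynamical systems; see [6].

**Lemma 3.2.** *Let $R_0\in\Omega$ be homogeneous, with $\Omega\ne\{R_0\}$, and let $N$ be a neighbourhood of $R_0$ in $\Omega$. Then there are $R_1,R_2\in\Omega\setminus\{R_0\}$ such that $R_1^s\in N$ for all $s>1$ and $R_2^s\in N$ for all $s<1$.*

*Proof.* Put $\delta(t)=d(R_t,R_0)$. Choose $0<\varepsilon<\limsup\delta(t)$ so that $N$ contains the closed $\varepsilon$-ball about $R_0$ in $\Omega$. Take $R_{t_n}\to R_0$ and let $t_n'=\inf\{t\ge t_n:\delta(t)>\varepsilon\}$.

By Lemma 3.1, any subsequential limit $R_1$ of $R_{t_n'}$ satisfies $d(R_1,R_0)\ge\varepsilon$. The same lemma and the homogeneity of $R_0$ then force $t_n'/t_n\to\infty$. For $s>1$ we eventually have $t_n<t_n'/s<t_n'$, so $d(R_1^s,R_0)\le\varepsilon$.

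For $R_2$, argue in the same way with $\sup\{t\le t_n:\delta(t)>\varepsilon\}$, which tends to infinity. ∎

**Lemma 3.3.** *Let $R_{t_n}\to R\ne0$. The following statements hold, together with their counterparts with $X$ and $Y$ interchanged.*

*(a) For each $v>0$, the limits*

$$
A_R(v)=\lim_n\frac{a_X(t_n)}{\alpha_X(t_n/v)}\in(0,\infty),\qquad B_R(v)=\lim_n\frac{b_X(t_n)-\beta_X(t_n/v)}{\alpha_X(t_n/v)}\in\mathbb R
$$

*exist and are continuous functions of $(R,v)$. With $C_R,D_R$ their counterparts for $Y$,*

$$
R(u,v)=v\,\bar H\big(A_R(v)g_\lambda(u)+B_R(v)\big)=u\,\bar K\big(C_R(u)g_\gamma(v)+D_R(u)\big). \tag{3.1}
$$

*(b) If $\lambda\le0$, then $H$ is continuous. If $\lambda>0$, then $H$ is concentrated on $[B_R(v),\infty)$ and has no atom in $(B_R(v),\infty)$.*

*(c) Let $c_H,c_K$ be the masses of the continuous parts of $H,K$. These are positive, $R(\infty,v)=c_Hv$ and $R(u,\infty)=c_Ku$. In particular,*

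$$
v\,\bar H\big(A_R(v)g_\lambda(u)+B_R(v)\big)\to c_Ku\qquad(v\to\infty), \tag{3.2}
$$

*so that $H\in D(G_\lambda)$.*

*Proof.* Fix $v$ such that $\rho(u)=R(u,v)/v$ is not identically zero. Let $A_n,B_n$ be the two quotients in (a). Let $Z_n$ have the first conditional law in (1.1) at $t=t_n/v$. Then $Z_n\Rightarrow Z\sim H$ and

$$
\mathbf P\big(Z_n>A_ng_\lambda(u)+B_n\big)\to\rho(u),\qquad u>0. \tag{3.3}
$$

Since $\rho$ is continuous and $\rho(0+)=0$, it takes two different values in $(0,1)$. By tightness the two corresponding thresholds in (3.3) are bounded. Hence $(A_n,B_n)$ is bounded. Let $(A,B)$ be a subsequential limit.

If $\lambda>0$, then (B$_X$) gives, for every $\varepsilon>0$,

$$
\mathbf P(Z_n<B_n-\varepsilon A_n)\le\frac{\mathbf P(X<-\varepsilon a_X(t_n))}{\mathbf P(Y>U_Y(t_n/v))}\to0 ,
$$

so $Z\ge B$ almost surely.

Suppose that $A=0$. Then $\mathbf P(Z>B)\le\rho(u)\le\mathbf P(Z\ge B)$ for all $u$, so $B$ is the right endpoint of $H$ and is an atom. For $\lambda\le0$ this contradicts (B$_X$). For $\lambda>0$ it makes $H$ degenerate. Thus $A>0$.

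Now (3.3) gives $\rho(u)=\bar H(Ag_\lambda(u)+B)$ for a dense set of $u$, and hence for all $u$ by monotonicity and the continuity of $\rho$. This proves (b); for $\lambda<0$, note that $\mathbf P(Z\ge B)=\rho(0+)=0$. It also gives $\rho(\infty)=c_H>0$.

The variable $(Z-B)/A$ takes values in the closure of the range of $g_\lambda$, and its survival function on that range is $\rho\circ g_\lambda^{-1}$. Its law is therefore determined by $(R,v)$ and depends weakly continuously on $(R,v)$. By convergence of types, $(A,B)$ is unique and continuous in $(R,v)$.

Finally, $R(\infty,v)$ is Lipschitz in $v$ and takes only the values $0$ and $c_Hv$. Since $R\neq0$, it equals $c_Hv$ for every $v$, so the argument applies to every $v$. Interchanging $X$ and $Y$ completes the proof. ∎

Equations like (3.1) arise when a bivariate law is specified by its conditional survival functions; see [1]. Here all six functions in it are unknown, and no smoothness is assumed. We need the following three results, proved in Section 5.

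**Proposition 3.4.** *If $0\notin\Omega$, then $\Omega$ is a single point.*

**Proposition 3.5.** *Unless $\lambda=\gamma=0$ and both $H$ and $K$ are bounded above, there is $\varepsilon_0>0$ such that*

$$
\limsup_{s\to\infty}R(s,s)/s\ge\varepsilon_0\qquad\text{for all }R\in\Omega\setminus\{0\}.
$$

**Proposition 3.6.** *Suppose that $\lambda=\gamma=0$, that $H$ and $K$ are bounded above, and that $\Omega$ contains some $R\ne0$. Then $H$ and $K$ are of the type of $H_*$, and $1/A_R(e^q)$ is a polynomial of degree two in $q$.*

## 4. Examples

**Example 1 (The exceptional law).** Put

$$
S(x,y)=\exp\Big(\frac{1-xy}{x+y}\Big)\quad\text{for }x+y<0,\qquad S(x,y)=0\quad\text{otherwise}.
$$

This function is smooth and symmetric, and $S(x,y)=e^{-y}\bar H_*\big((x+y)/(1+y^2)\big)$. On $x+y<0$,

$$
\partial_x\partial_yS=S\cdot\frac{(1-xy+x+y)^2}{(x+y)^4}\ge0 .
$$

So $S$ is the joint survival function of an absolutely continuous measure on $\mathbb R^2$ with marginal tails $e^{-x}$ and $e^{-y}$.

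Let $L_n=\sqrt n$, $t_1=1$ and $t_{n+1}=t_n+L_n+L_{n+1}$. The intervals $I_n=(t_n-L_n,t_n+L_n]$ partition $(0,\infty)$. Let $\nu_n$ have joint survival function

$$
S_n(x,y)=e^{-t_n}S(x-t_n,y-t_n)=e^{-y}\,\bar H_*\Big(\frac{x-\beta_n(y)}{\alpha_n(y)}\Big),
$$

where $\alpha_n(y)=1+(y-t_n)^2$ and $\beta_n(y)=2t_n-y$.

Choose $n_0$ with $2\sum_{n\ge n_0}e^{-(t_n-L_n)}<1$. Let the law of $(X,Y)$ agree with $\nu_n$ on $\{\max(x,y)\in I_n\}$ for each $n\ge n_0$, and spread the remaining mass uniformly over $(-1,0)^2$.

Take $y\in I_n$ with $n\geq n_0$, and put $s=t_n+L_n$. We use three facts:

- $S_n(s,y)=0$;
- $S_{n+1}(s,y)\le e^{-s-L_{n+1}/4}$;
- on $\{\max>s\}$, the law of $(X,Y)$ differs from $\nu_{n+1}$ by $O(e^{-s-2L_{n+1}})$ in total variation.

They give, uniformly in $x$,

$$
\mathbf P(X>x,Y>y)=S_n(x,y)-S_n(x,s)+S_{n+1}(x,s)+o(e^{-y}).
$$

Moreover $\alpha_n(s)=n+1$, $\alpha_{n+1}(s)=n+2$ and $\beta_{n+1}(s)-\beta_n(s)=O(\sqrt n)$. Since $H_*$ is continuous, $S_{n+1}(x,s)-S_n(x,s)=o(e^{-s})$ uniformly in $x$. Hence $\mathbf P(Y>y)\sim e^{-y}$ and

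$$
\sup_{y\in I_n}\sup_x\Big|\mathbf P(X>x\mid Y>y)-\bar H_*\Big(\frac{x-\beta_n(y)}{\alpha_n(y)}\Big)\Big|\to0 .
$$

By symmetry, $(X,Y)$ has identical margins and conditional limit laws $(H_*,H_*)$. But $\mathbf P(X>y\mid Y>y)$ tends to $e^{-1}$ along $y=t_n-1$ and to $0$ along $y=t_n$. So $(X,Y)$ is in no bivariate DOA.

The transformation to standard Laplace margins is $x\mapsto x-\log2+o(1)$ as $x\to\infty$. On $I_n$ we have $1\le\alpha_n(y)=o(y)$ and $\beta_n(y)\sim y$. The transformation therefore preserves the conditional limits, which proves the converse in Theorem 2.1.

**Example 2 (A small but non-negligible left tail).** Fix $\varepsilon\in(0,1]$ and put $N(z)=\max(z,-z/\varepsilon)$. Let $H$ have density $(1+\varepsilon)^{-1}(1+N(z))^{-2}$ on $\mathbb R$. For $\theta\in[0,\varepsilon]$, $x\in\mathbb R$ and $y>0$, put

$$
w_\theta(x,y)=\frac{1+\theta}{(1+\varepsilon)\big(y+N(\theta y+(1+\theta)x)\big)^2},\qquad f_\theta=-\partial_yw_\theta .
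$$

Then $y\,w_\theta(\cdot,y)$ is the density of $y(Z-\theta)/(1+\theta)$, where $Z\sim H$. Also $f_\theta\ge0$, because $\theta\le\varepsilon$.

On the positive quadrant, $f_\theta=2/\{(1+\varepsilon)(1+\theta)(x+y)^3\}$ is symmetric. Extend $f_\theta$ by symmetry, and set it to zero on the negative quadrant. It is homogeneous of degree $-3$ and is $O(r^{-3})$ uniformly in $\theta$, where $r=|x|+|y|$.

Let $\theta(r)=\varepsilon\sin^2(\log\log r)$. Give $(X,Y)$ the density $f_{\theta(r)}$ on $\{r>r_0\}$, for a large $r_0$, with the remaining mass uniform on $\{r\le r_0\}$. Apply dominated convergence along sequences on which $\theta(t)$ converges. This gives $\mathbf P(X>t)\sim1/t$, $\limsup t\,\mathbf P(X<-t)\le\varepsilon^2$, and

$$
\mathbf P\big(\theta(t)+(1+\theta(t))X/t\in\cdot\ \big|\ Y>t\big)\Rightarrow H .
$$

By symmetry, the conditional limit laws are $(H,H)$. Yet

$$
\mathbf P(X>t\mid Y>t)=\frac1{2(1+\varepsilon)(1+\theta(t))}+o(1)
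$$

does not converge.

**Example 3 (One endpoint atom).** This is a variant of the idea in [5, Example 4.4]. Let $V$ be uniform on $(0,1)$ and put $\kappa(v)=(2+\sin\log\log(e/v))/8$. Given $V=v$, let $W$ equal $\kappa(v)v$, $\sqrt v$ or $1$, with respective probabilities $\kappa(v)$, $\frac12-\kappa(v)$ and $\frac12$. Put $(X,Y)=(-W,-V)$.

Since $\kappa$ is slowly varying at $0$, we have $\mathbf P(W<w)\sim w$, so $\lambda=\gamma=-1$. As $w\downarrow0$, the law of $X$ given $V<w$ tends to the uniform law on $\{-1,0\}$. The law of $\kappa(w)Y/w$ given $W<w$ tends to the uniform law on $(-1,0)$. Thus (B$_Y$) holds, but $\mathbf P(W<w\mid V<w)=\kappa(w)+o(1)$ does not converge.

## 5. Proofs

When $\Omega\neq\{0\}$ and $\lambda>0$, the left endpoint $z_H$ of $H$ is finite and $B_R(v)\le z_H$, by Lemma 3.3(b). The same applies to $z_K$ and $D_R$ when $\gamma>0$.

### 5.1. Proof of Proposition 3.4

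The continuous functions $R\mapsto R(1,v)$ increase to $c_K$ on the compact set $\Omega$ as $v\to\infty$. By Dini's theorem the convergence is uniform. Since $R(u,1)/u=R^u(1,1/u)$, every $R\in\Omega$ satisfies

$$
\bar H\big(A_R(1)g_\lambda(u)+B_R(1)\big)\sim c_Ku\qquad(u\downarrow0). \tag{5.1}
$$

Abbreviate $A_R(1)$ to $A_R$, and similarly for $B_R,C_R,D_R$.

If $\lambda=0$, then (5.1) says that $\bar H(z)\sim c_Ke^{-(z-B_R)/A_R}$ as $z\to\infty$. If $\lambda<0$, it says that $B_R$ is the right endpoint of $H$ and $\bar H(B_R-z)\sim c_K(z/A_R)^{1/|\lambda|}$ as $z\downarrow0$. In both cases $(A_R,B_R)$, and hence $R(\cdot,1)$, does not depend on $R$. As $R(u,v)=vR^v(u/v,1)$, the set $\Omega$ is a single point. The case $\gamma\le0$ is symmetric.

Let $\lambda,\gamma>0$. Now (5.1) and its counterpart show only that $A_R=A$ and $C_R=C$ are constant. Suppose that $\Omega$ has more than one point. Then $D_R$ is not constant, so $D_R<z_K$ for some $R$.

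Consider any $R\in\Omega$ and $v>0$ with $R(1,v)=1$. By Lemma 3.1, $R(u,v)=u$ for $u\le1$. Hence $\bar H(Au^{-\lambda}+B_{R^v})=u$ for all small $u$. This identity determines $B_{R^v}=B_0$, independently of $R$ and $v$. Therefore

$$
R(1,v)=1\quad\Longrightarrow\quad R(u,v)=R_0(u,v):=v\,\bar H\big(A(v/u)^\lambda+B_0\big)\ \text{ for all }u. \tag{5.2}
$$

If $D_R<z_K$, then $R(1,v)=\bar K(Cv^{-\gamma}+D_R)=1$ for all large $v$. By (5.2), $R^s\to R_0$ as $s\to\infty$. So $R_0$ is a homogeneous element of $\Omega$ with $R_0(1,v)=1$ for large $v$, which implies $D_{R_0}<z_K$.

By continuity of $D_R$, there are a neighbourhood $N$ of $R_0$ and a number $v_1$ such that $R(1,v)=1$ for all $R\in N$ and $v\ge v_1$. Every $R\in N$ thus agrees with $R_0$ on $\{v\ge v_1\}$. The element $R_2$ of Lemma 3.2 then agrees with $R_0$ on $\{v\ge sv_1\}$ for every $s<1$. So $R_2=R_0$, a contradiction. ∎

### 5.2. Proof of Proposition 3.5

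Let $R\in\Omega\setminus\{0\}$, and drop the subscript $R$. We find a lower bound depending only on $(\lambda,\gamma,H,K)$. By symmetry, three cases suffice.

**Case 1: $\lambda>0$.** The bound $R(u,1)\le u$ shows that $\sup_{z>0}z^{1/\lambda}\bar H(z)<\infty$. Apply (3.2) with $g_\lambda(u)=1$ and with $g_\lambda(u)=2$. For large $v$ this gives

$$
A(v)+B(v)\ge z_H,\qquad 2A(v)+B(v)\le cv^\lambda ,
$$

where $c$ does not depend on $R$. Hence $A(v)\le cv^\lambda-z_H$, and for large $v$,

$$
R(v,v)/v=\bar H\big(A(v)v^{-\lambda}+B(v)\big)\ge\bar H(c+1+z_H).
$$

The right side is positive because $H\in D(G_\lambda)$.

**Case 2: $\lambda<0$ and $\gamma\le0$.** Here $c_H=c_K=1$. Put $a=|\lambda|$ and shift $H$ so that its right endpoint is $0$. Then $J(z)=\bar H(-z)$ is regularly varying at $0$ with index $1/a$, and

$$
R(u,v)=v\,J\big(A(v)(u^a-\zeta(v)^a)\big)
$$

for a continuous function $\zeta\ge0$. We have $R(u,v)>0$ exactly when $u>\zeta(v)$. Since $R(u,\infty)=u$, it follows that $\zeta(v)\to0$ and then that $vJ(A(v))\to1$ as $v\to\infty$.

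Thus $A(v)\sim v^{-a}\ell(v)$, where $\ell(v)=v^aJ^{\leftarrow}(1/v)$ is slowly varying and does not depend on $R$. Consequently,

$$
R(su,sv)=sv\,J\big(\ell(s)(u/v)^a(1+o(1))\big)\qquad(s\to\infty). \tag{5.3}
$$

If $\limsup\ell>0$, this gives the required bound. We show that $\ell\to0$ is impossible.

Suppose that $\ell\to0$ and $\gamma<0$. By (5.3), $R(s,s)/s\to0$ and $R(su,sv)/R(s,s)\to u$. The first limit forces the counterpart of $\ell$ for $K$ to tend to $0$ as well. The counterpart of (5.3) then gives $R(su,sv)/R(s,s)\to v$, a contradiction.

Suppose that $\ell\to0$ and $\gamma=0$. Then $J(z)/z^{1/a}$ is unbounded near $0$, so $R(u,v)\le u$ forces $\zeta(v)>0$. Hence $R$ has zeros and $K$ is bounded above. Shifting its right endpoint to $0$, we can write

$$
R(u,v)=u\,\bar K\big(-C(u)\log(v/\eta(u))\big)
$$

with $\eta$ continuous and positive. The boundary of $\{R>0\}$ in $(0,\infty)^2$ is both $\{u=\zeta(v)\}$ and $\{v=\eta(u)\}$, so $\zeta(\eta(u))=u$.

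For $1\le u<u'\le2$, evaluate both formulas for $R$ at $(u',\eta(u))$. The value is positive, so $\eta(u)>\eta(u')$. Regular variation of $J$ and the fact that $K\in D(G_0)$ give constants $c_1,c_2>0$ with

$$
c_1(u'-u)^{2/a}\le R(u',\eta(u))\le c_2\big(\eta(u)-\eta(u')\big)^{4/a}.
$$

So $\eta(u)-\eta(u')\ge c_3\sqrt{u'-u}$ with $c_3>0$. Summing over $n$ equal subintervals of $[1,2]$ gives $\eta(1)-\eta(2)\ge c_3\sqrt n$ for all $n$, a contradiction.

**Case 3: $\lambda=\gamma=0$.** By (3.1), $H$ is bounded above if and only if $R$ has a zero, and the same is true of $K$. Under the hypothesis, both are therefore unbounded above.

Put $\Phi=-\log\bar H$ and $\Psi=-\log\bar K$. Use the variables $p=\log u$ and $q=\log v$, and write $A(q)$ for $A(e^q)$, and so on. Then (3.1) becomes

$$
\log R(e^p,e^q)=q-\Phi\big(B(q)-A(q)p\big)=p-\Psi\big(D(p)-C(p)q\big). \tag{5.4}
$$

If $A(q')>A(q)$, rapid variation of $\bar H$ gives $R(e^p,e^{q'})/R(e^p,e^q)\to0$ as $p\to-\infty$, so $q'<q$. Thus $A$ is non-increasing, and so is $C$. Put $a=A(\infty)\ge0$.

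Let $Q=\Phi^{\leftarrow}$ and $P=\Psi^{\leftarrow}$. Inverting (3.2) gives $Q(x+1)-Q(x)\sim A(x)$. Since $Q(x)\to\infty$, we get $Q(x)\sim\int_0^xA$, a concave function. It follows that, at infinity,

$$
Q(x)/x\to a,\qquad Q(\Phi(z))\sim z,\qquad \Phi(z)/z\to1/a\in(0,\infty],
$$

and that $Q(x')\sim Q(x)$ whenever $x'\sim x$. The corresponding statements hold for $P$, $\Psi$ and $C$.

We claim that $A(q)=a$ for some $q$. Suppose instead that $A(q)>a$ for all $q$. Fix $q$ and let $p=-x\to-\infty$ in (5.4). Whether $a>0$ or $a=0$,

$$
\Psi\big(D(-x)-C(-x)q\big)=\Phi\big(A(q)x+B(q)\big)-x-q\sim\Phi\big((A(q)-a)x+B(q)\big)\to\infty .
$$

So $D(-x)-C(-x)q\to\infty$ for every $q$, which implies $C(-x)=o(D(-x))$. Applying $P$, and writing $T=P\circ\Phi$, we obtain

$$
T\big((A(q)-a)x+B(q)\big)\sim D(-x)\qquad\text{for every }q .
$$

Choose $q,q'$ with $A(q)-a\ge3(A(q')-a)$. Since $T$ is monotone, $T(2z)\sim T(z)$, and hence $T(z)=o(z)$.

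Now $P(x)=T(Q(x))=o(x)$, so $C(\infty)=0<C(p)$ for all $p$. The same argument with $X$ and $Y$ interchanged shows that $\tilde T=Q\circ\Psi$ also satisfies $\tilde T(z)=o(z)$. But $\tilde T(T(z))=Q(\Phi(z))\sim z$. This contradiction proves the claim.

Thus $A(q)=a>0$ for large $q$, and $a=\lim Q(x)/x$ depends only on $H$. The bound $R(u,v)\le u$ gives $c:=\sup_ze^{z/a}\bar H(z)<\infty$. By (3.2), $e^q\bar H(B(q))\to1$, so $B(q)\le aq+a\log c+o(1)$. For large $q$,

$$
e^{-q}R(e^q,e^q)=\bar H\big(B(q)-aq\big)\ge\bar H(a\log c+1)>0 . \qquad ∎
$$

### 5.3. Proof of Proposition 3.6

Shift $H$ and $K$ so that their right endpoints are $0$. In this subsection, put $\Phi(z)=-\log\bar H(-z)$ and $\Psi(z)=-\log\bar K(-z)$ for $z>0$. These functions are continuous and non-increasing, with limits $\infty$ at $0$ and $0$ at $\infty$.

With $M(p,q)=\log R(e^p,e^q)$, equation (3.1) reads

$$
M(p,q)=q-\Phi\Big(\frac{p+E(q)}{\sigma(q)}\Big)=p-\Psi\Big(\frac{q+F(p)}{\tau(p)}\Big). \tag{5.5}
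$$

Here $\sigma(q)=1/A_R(e^q)$, $\tau(p)=1/C_R(e^p)$, and $E,F$ are continuous. The equation holds where $R(e^p,e^q)>0$, that is, on the set $\{p+E(q)>0\}=\{q+F(p)>0\}$. Comparing the two descriptions of its boundary shows that $E$ is an increasing homeomorphism of $\mathbb R$ and that $F(-E(q))=-q$. By Lemma 3.3(c),

$$
M(p,\infty)=p,\qquad M(\infty,q)=q. \tag{5.6}
$$

Steps 1 and 2 use the behaviour at infinity to show that $\sigma$ and $\tau$ are quadratic. Steps 3 and 4 then determine $E$, $\Phi$ and $\Psi$.

**Step 1: an integrated identity.** Let $Q(x)=\max\{z:\Phi(z)\ge x\}$ for $x>0$. It decreases strictly to $0$, and $\Phi(Q(x))=x$. For $q>m$, put

$$
p(m,q)=\sigma(q)Q(q-m)-E(q),
$$

so that $M(p(m,q),q)=m$. By (5.6) and monotonicity, $p(m,q)\to m$ locally uniformly as $q\to\infty$. Hence, for $h>0$ and locally uniformly in $x$,

$$
\sigma(q)\,\frac{Q(q+x-h)-Q(q+x)}h\to1. \tag{5.7}
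$$

In particular, $\sigma(q)\to\infty$ and $\sigma(q+1)\sim\sigma(q)$. By symmetry, $\tau$ has the same two properties.

The second expression in (5.5) gives

$$
\delta(m,q):=p(m,q)-m=\Psi\Big(\frac q{\tau(m)+o(1)}\Big)\qquad(q\to\infty). \tag{5.8}
$$

Define

$$
\ell_h(m,q)=\log\Big(1+\frac{\delta(m+h,q)-\delta(m,q)}h\Big)=\log\sigma(q)+j_h(q-m),
$$

where $j_h(x)=\log\{(Q(x-h)-Q(x))/h\}$. Below, $\int^T$ denotes integration from a fixed, sufficiently large lower limit. By (5.7), as $T\to\infty$,

$$
\int^T\big(\ell_h(m,q)-\ell_h(0,q)\big)\,dq=-\int_{T-m}^Tj_h(x)\,dx+O(1)=m\log\sigma(T)+O(1). \tag{5.9}
$$

Put $V(x)=\int_1^xz\,d(-\Psi)(z)$. This function is continuous and non-decreasing, and $V(x)=o(x)$. Integration by parts gives, for fixed $r,r'>0$,

$$
\int^T\big(\Psi(q/r')-\Psi(q/r)\big)\,dq=\int_r^{r'}V(T/x)\,dx+O(1). \tag{5.10}
$$

By (5.8), for suitable $r<r'$ and all large $q$,

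$$
|\ell_h(m,q)|\le\frac2h\big(\Psi(q/r')-\Psi(q/r)\big). \tag{5.11}
$$

If $V$ were bounded, then (5.10) and (5.11) would make the left side of (5.9) bounded. Hence $V(x)\to\infty$.

**Step 2: $\sigma$ and $\tau$ are quadratic.** Say that a sequence $T_n\to\infty$ has *profile* $W$ if $V(T_n/x)/V(T_n)\to W(x)$ at the continuity points of a finite, non-increasing, right-continuous function $W$ on $(0,\infty)$. For such a sequence, put

$$
\Gamma(r)=\int_1^rW(x)\,dx,\qquad \pi_s(m)=\Gamma(s\tau(m))/s\quad(s>0).
$$

Then

$$
\frac1{V(T_n)}\int^{T_n/s}\ell_h(m,q)\,dq\to\frac{\pi_s(m+h)-\pi_s(m)}h. \tag{5.12}
$$

To see this, first replace $\ell_h$ by $(\delta(m+h,q)-\delta(m,q))/h$. The pointwise error is $o(|\ell_h|)$, whose integral is $o(V(T_n))$ by (5.10) and (5.11). Next use (5.8) to bound $\delta(m,q)$ between $\Psi(q/(\tau(m)\pm\varepsilon))$, and likewise at $m+h$. Apply (5.10) and bounded convergence, and let $\varepsilon\downarrow0$.

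By (5.9) and (5.12), the finite limit $\kappa_s=\lim_n\log\sigma(T_n/s)/V(T_n)$ exists, and

$$
\pi_s(m+h)-\pi_s(m)-\pi_s(h)+\pi_s(0)=\kappa_smh\qquad(m\in\mathbb R,\ h>0).
$$

Since $\pi_s$ is continuous, it is a polynomial of degree at most two, with $\pi_s''=\kappa_s$. We apply this conclusion to two sequences.

First let $T_n$ maximize $V(x)/x$ over $[n,\infty)$. By Helly's theorem, a subsequence has a profile $W$, and $1\le W(x)\le1/x$ on $(0,1)$. Since $\tau$ is not constant, $\pi_s$ is a non-constant polynomial for small $s$. As $\tau(m)\to\infty$, this forces $\Gamma(\infty)=\infty$, so $W>0$ everywhere.

Each $\pi_s$ is therefore a strictly increasing function of $\pi_1$. These polynomials are then either all linear, or all quadratic with the same vertex. In both cases they are affine functions of one another. With $r_0=\tau(0)$, we get

$$
\Gamma(sr)=k(s)\Gamma(r)+l(s)\qquad(r\ge r_0,\ s>0).
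$$

Taking right derivatives in $r$ shows that $w(x)=W(xr_0)/W(r_0)$ satisfies $w(sx)=w(s)w(x)$ for $s>0$ and $x\ge1$. Monotonicity and the bounds on $W$ give $W(x)=x^{-\theta}$ for some $\theta\in[0,1]$.

If $\theta=1$, then $\log\tau$ is a non-constant polynomial, contradicting $\tau(m+1)\sim\tau(m)$. So $\theta<1$, and $\tau^{1-\theta}=1+(1-\theta)\pi_1$ is a positive non-constant polynomial. It must have degree two, so $\kappa_1>0$. We conclude that

$$
\log\tau(T)=O(\log T),\qquad V(T_n)=O(\log\sigma(T_n)).
$$

By symmetry $\log\sigma(T)=O(\log T)$, and hence $V(T_n)=O(\log T_n)$.

It follows that for each $k\ge2$ there is $T_k'\ge k^2$ with

$$
0<V(kT_k')\le(1+1/k)\,V(T_k'/k),
$$

since otherwise $V$ would eventually exceed a positive power of its argument. This second sequence has profile $W\equiv1$, for which $\pi_1=\tau-1$. Thus $\tau$ is a polynomial of degree two. By symmetry, so is $\sigma$.

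**Step 3: the boundary is a straight line.** Rescale $H$ and $K$, and replace $R$ by a suitable $R^s$, so that

$$
\sigma(q)=q^2+c,\qquad\tau(p)=(p-p_0)^2+c',\qquad c,c'>0 .
$$

Summing (5.7) gives $Q(x)\sim1/x$. Hence $\Phi(1/z)\sim z$ as $z\to\infty$, and similarly $\Psi(1/z)\sim z$. Put

$$
Z_1=\frac{\sigma(q)}{p+E(q)},\qquad Z_2=\frac{\tau(p)}{q+F(p)} ,
$$

so that (5.5) becomes

$$
\Phi(1/Z_1)-\Psi(1/Z_2)=q-p. \tag{5.13}
$$

Fix $r$, take $p=-E(r)$ and let $q\downarrow r$. Then

$$
Z_1=\frac{\sigma(q)}{E(q)-E(r)}\to\infty,\qquad Z_2=\frac{\tau(-E(r))}{q-r}\to\infty, \tag{5.14}
$$

and (5.13) gives $Z_1\sim Z_2$. So $E$ has the continuous right derivative $\sigma(r)/\tau(-E(r))$. The function $f=E+p_0$ is therefore a real analytic solution of

$$
(f^2+c')f'=r^2+c. \tag{5.15}
$$

Integration gives $f^3/3+c'f=r^3/3+cr+\text{const}$. Hence

$$
f(r)=r+O(1/|r|),\qquad f'(r)=1+O(r^{-2})\qquad(|r|\to\infty). \tag{5.16}
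$$

In particular, $E(q)=q-p_0+o(1)$ and $F(p)=p-p_0+o(1)$ at $+\infty$.

For $p=0$ and $q\to\infty$, we have $Z_1=q+p_0+o(1)$, while $\Phi(1/Z_1)=q+o(1)$ by (5.6). For $q=0$ and $p\to\infty$, we have $Z_2=p-p_0+o(1)$, while $\Psi(1/Z_2)=p+o(1)$. Thus

$$
\Phi(1/z)-z\to-p_0,\qquad\Psi(1/z)-z\to p_0\qquad(z\to\infty). \tag{5.17}
$$

Return to the limit in (5.14). By (5.13) and (5.17), $Z_1-Z_2\to r+f(r)+p_0$. On the other hand, Taylor expansion and the derivative of (5.15) give

$$
Z_1-Z_2\to\frac{\sigma'}{f'}-\frac{\sigma f''}{2f'^2}=\frac r{f'}+ff' .
$$

Equating the two limits yields

$$
(f'-1)(f-r/f')=p_0 .
$$

By (5.16) the left side tends to $0$ as $r\to\infty$, so $p_0=0$. By analyticity, either $f'\equiv1$ or $ff'\equiv r$.

In the first case $f(r)=r$, by (5.16). In the second case $f^2-r^2$ is constant. Evaluating it at $0$ and at the zero of $f$ shows that the constant vanishes, so again $f(r)=r$, as $f$ is increasing. Hence $E$ and $F$ are the identity, and $c=c'$ by (5.15).

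**Step 4: identification of the laws.** We now have $Z_1=(q^2+c)/(p+q)$ and $Z_2=(p^2+c)/(p+q)$, so $Z_1-Z_2=q-p$. Equation (5.13) becomes

$$
\Phi(1/Z_1)-Z_1=\Psi(1/Z_2)-Z_2 .
$$

Fix $z>0$, take $p=(q^2+c)/z-q$ and let $q\to\infty$. Then $Z_1=z$ and $Z_2\to\infty$, so (5.17) gives $\Phi(1/z)=z$. By symmetry $\Psi(1/z)=z$. After the shifts and rescalings made above, $H=K=H_*$. ∎

### 5.4. Proof of Theorem 2.1

If $\Omega=\{0\}$, alternative 1 holds. Suppose that $\Omega\ne\{0\}$ and that $(\lambda,\gamma,H,K)$ is not exceptional. By Proposition 3.6, the hypothesis of Proposition 3.5 holds.

If $0\in\Omega$, apply Lemma 3.2 with $R_0=0$ and $N=\{R:R(1,1)<\varepsilon_0/2\}$. It gives $R_1\ne0$ with $R_1(s,s)/s<\varepsilon_0/2$ for all $s>1$, contradicting Proposition 3.5. So $0\notin\Omega$, and Proposition 3.4 gives $R_t\to R\ne0$.

By Lemma 3.1, $R$ is homogeneous. Lemma 3.3(a) at $v=1$, and its counterpart at $u=1$, give the limits $A,B,C,D$. Homogeneity and (3.1) then give (2.1). Moreover,

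$$
t\,\mathbf P\Big(\frac{X-\beta_X(t)}{\alpha_X(t)}>Ag_\lambda(u)+B,\ \frac{Y-b_Y(t)}{a_Y(t)}>g_\gamma(v)\Big)\to R(u,v).
$$

For $\lambda\le0$, these limits account for the whole mass $v$ above the level $g_\gamma(v)$. For $\lambda>0$, condition (B$_X$) places the remaining mass $(1-c_H)v$ at first coordinate $B$. So (1.2) converges, and for each $v$ the limiting conditional law is of the type of $H$. Thus the CEV model with conditioning variable $Y$ holds, and the other follows by symmetry. The converse is Example 1. ∎

Finally, we justify Remark 2.1(3). If $\alpha_X$ is regularly varying and $R\in\Omega\setminus\{0\}$, then Lemma 3.3(a) shows that $A_R(v)$ is a multiple of a power of $v$. In the exceptional case this contradicts Proposition 3.6, so $\Omega=\{0\}$. The argument for $\alpha_Y$ is symmetric.
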